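\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[a4paper,total={170mm,250mm},vcentering]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\ReLU}{ReLU}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\newcommand{\CalC}{\mathcal C}
\newcommand{\CalS}{\mathcal S}
\newcommand{\CalN}{\mathcal N}
\newcommand{\CalM}{\mathcal M}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A square root law for the size of ReLU neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every ReLU network with $d$ inputs and $U$ neurons, however densely connected, can be approximated in $L_2$ to accuracy $\eps$ by a deep network with only $O((d+U)b)$ nonzero weights. Here $b$ is the logarithm of $d+U$, of $1/\eps$ and of a condition number. In particular, a fully connected network of fixed depth with $P$ bounded parameters can be replaced by one with about $\sqrt P$ parameters. We prove a matching lower bound, which is stronger than the one given by the VC dimension. Combinations of $n$ functions from the Riesz basis of Schneider and Vyb\'iral thus need about $d+n$ weights instead of $dn$. For periodic Sobolev classes of any smoothness and in any dimension, the necessary number of weights is the square root of the dimension of the optimal linear space, up to a factor $d$ and logarithms. For analytic functions of $d$ variables it is $\log^{(d+1)/2}(1/\eps)$, up to $\log\log$ factors.

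{\em MSC2020 Math Subject Classifications:} 68T07, 41A25, 41A46, 41A63.
\end{abstract}

\section{Introduction}

Artificial neural networks are used above all for functions of many variables, and the successful ones are deep. Approximation theory turns this observation into two questions. How much better can a deep network be than a shallow one with the same number of parameters? And how does the answer depend on the dimension $d$?

One line of work exhibits particular functions which profit from depth. The basic example is the sawtooth function \cite{Telg,Yar17}. Let $\CalC$ be the $1$-periodic function with $\CalC(t)=4|t-1/2|-1$ on $[0,1]$, and let $\CalS(t)=\CalC(t-1/4)$. Daubechies, DeVore, Foucart, Hanin and Petrova \cite{DDFHP} obtained a Riesz basis from the dilates of these functions. Schneider and Vyb\'iral \cite{SV} proved that the functions $\CalC(\alpha\cdot x)$ and $\CalS(\alpha\cdot x)$ with integer vectors $\alpha$ lead to a Riesz basis of $L_2([0,1]^d)$ whose constants do not depend on $d$. This was used in \cite{SUV} to approximate Sobolev and Barron functions of smoothness $0<s<1$ with explicit control of the dimension. The resulting networks spend at least one neuron, and up to $d$ weights, on every term of the expansion.

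A second line of work, started by Yarotsky \cite{Yar18}, shows that very deep networks approximate H\"older and Sobolev balls at twice the classical rate \cite{LSYZ,Nagler,Siegel,YZ}. These constructions are adapted to the function class and use grids with exponentially many cells in $d$.

The purpose of this paper is to show that the quadratic gain is a property of the networks themselves. It needs no smoothness and no grid, and it comes with absolute constants. We use the following model, in which $\ReLU(t)=\max(0,t)$.

\begin{dfn}\label{dfn:NN}
A network $\CalN$ with $d$ inputs and $U\ge1$ neurons is given by real weights $a_{j,i}$, where $m=d+U$, $d<j\le m+1$ and $0\le i<j$. On the input $x\in\R^d$ it puts $z_0=1$, $z_j=x_j$ for $1\le j\le d$, and
\begin{equation}\label{eq:NN}
z_j=\ReLU\Big(\sum_{i<j}a_{j,i}z_i\Big)\quad\text{for } d<j\le m,\qquad \CalN(x)=z_{m+1}=\sum_{i\le m}a_{m+1,i}z_i .
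\end{equation}
Its size is the number of nonzero weights, including the biases $a_{j,0}$. The network is layered if its nodes are arranged in layers and each node reads only the preceding layer and $z_0$. We write $\Upsilon^{W,L}$ for the layered networks with $L$ hidden layers of width at most $W$.
\end{dfn}

The size of a network can be of the order $m^2$. Our main result (cf.\ Theorem \ref{thm:main}) says that every network can be approximated in $L_2$ to accuracy $\eps$ by a layered network with bounded weights and of size
\begin{equation}\label{eq:intro}
O\big((d+U)\,b\big),\qquad b=\log_2(m\kappa/\eps),
\end{equation}
where $\kappa$ is a condition number. For $\CalN\in\Upsilon^{W,L}$ with $W\ge d$ and bounded weights, this is $O(WL(L\log W+\log(1/\eps)))$, compared with about $W^2L$ original parameters. The construction keeps the unfinished sums in \eqref{eq:NN} as the digits of a single real number. One multiplication by a real weight then sends the value of a neuron to all later neurons at once, and a sawtooth function splits off the sum that is needed next.

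The bound \eqref{eq:intro} cannot be improved. For networks with one hidden layer of width $U<d$ and for $\eps\le d^{-40}$, the exact order of the necessary size is $d\min\{U,\log(1/\eps)\}$ (cf.\ Theorem \ref{thm:lower}). The usual tool for lower bounds at unrestricted depth is the VC dimension \cite{GJ}, and for $U$ of the order $d$ it gives only $d\sqrt{\log(1/\eps)}$. We use the shape of the linear regions of a network instead.

Section \ref{sec:Sob} returns to the setting of \cite{SUV,SV}. We show that $n$ terms of the Riesz basis need about $d+n$ weights, and that Barron functions need about $d+\eps^{-2}$. For a large family of periodic Sobolev classes, about $\sqrt n$ weights are necessary and sufficient to match the best $n$-dimensional linear space (cf.\ Theorem \ref{thm:Sob}). The gap between the two bounds is a factor $d$ and a power of a logarithm. Section \ref{sec:an} treats analytic functions in a fixed dimension. There the best upper bound known to us is $O(\log^{d+1}(1/\eps))$, see \cite{OSZ} and also \cite{EW,LSW}. We show that the correct exponent is $(d+1)/2$ (cf.\ Theorem \ref{thm:an}).

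The closest earlier result is due to Vardi, Yehudai and Shamir \cite{VYS}, who answered a question of Lu et al.\ \cite{Lu}. They store a whole layer in the digits of one neuron and simulate $\Upsilon^{W,L}$ by a narrow network with about $W^2L^2$ parameters. Their network treats every original weight separately, and \eqref{eq:intro} saves a factor $W$ over it. Reading digits by a network goes back to \cite{BMM}, and doing several integer operations inside one long number is the classical Kronecker substitution, see \cite{BZ}. As in all results with doubled rates, some of our weights carry many binary digits. We reduce the number of real parameters and of arithmetic operations, not the number of stored bits.

Throughout, $c$ and $C$ denote positive absolute constants, except in Section \ref{sec:an}.

\section{Upper bound}\label{sec:upper}

We first measure how strongly a network amplifies rounding errors.

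\begin{dfn}\label{dfn:kappa}
The condition number of $\CalN$ is the smallest $\kappa\ge1$ with the following two properties for all $x\in[0,1]^d$.
\begin{enumerate}
\item All weights $a_{j,i}$ and all values $z_j$ have modulus at most $\kappa$.
\item If errors of modulus at most $\eta$ are added to $z_1,\dots,z_{m+1}$ in the course of the computation, then every $z_j$ changes by at most $\kappa\eta$.
\end{enumerate}
\end{dfn}

Suppose that $\CalN$ is layered and that the moduli of the weights entering any node of layer $l$ sum to at most $\gamma_l$. Induction over the layers gives
\begin{equation}\label{eq:kappa}
\kappa\le\prod_{l=1}^{L+1}(1+\gamma_l).
\end{equation}
In particular, $\kappa\le(B(d+W+1))^{L+1}$ if $\CalN\in\Upsilon^{W,L}$ has weights bounded by $B\ge1$. If the weight matrices have spectral norm at most one and the biases lie in $[-1,1]$, the same induction in the Euclidean norm gives $\kappa\le(L+2)\sqrt{d+W}$.

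It is convenient to describe narrow networks as \emph{programs}. A program works with a number of real registers which is bounded by an absolute constant. An instruction overwrites one register by $\ReLU(t)$ or by $\lambda_0+\lambda_1t+\lambda_2t'$, where $t,t'$ are the contents of registers and $|\lambda_i|\le2$. Let us store each register as the pair $(\ReLU(t),\ReLU(-t))$. Then a program with $T$ instructions becomes a layered network of bounded width and depth $T+1$ with weights bounded by $4$. Adding a constant of modulus at most $2^K$, or multiplying by it, takes $O(K)$ instructions.

\begin{lemma}\label{lem:floor}
For every $K\in\N$ there is a program with $O(K)$ instructions which computes a function $F_K:\R\to\R$ such that
\[
F_K(y)=\lfloor y\rfloor\quad\text{whenever}\quad 0\le y<2^K\ \text{ and }\ y-\lfloor y\rfloor\le1-2^{-K}.
\]
\end{lemma}

\begin{proof}
Let $\tau(y)=\dist(y,2\Z)=(1-\CalC(y/2))/2$, and let $H(t)=2\ReLU(t)-4\ReLU(t-1/2)$ be the hat function. We have $H(t)=\tau(2t)$ on $[0,1]$ and $\tau(2\tau(y))=\tau(2y)$. Hence $\tau(y)=H^{\circ K}(2^{-K}y)$ on $[0,2^K]$, and this takes $O(K)$ instructions.

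For $y$ as in the lemma, $y$ and $y+2^{-K}$ both lie in $[\lfloor y\rfloor,\lfloor y\rfloor+1]\subset[0,2^K]$. Put $s=2^K(\tau(y+2^{-K})-\tau(y))$. If $\lfloor y\rfloor$ is even, then $s=1$ and $y-\lfloor y\rfloor=\tau(y)$. If it is odd, then $s=-1$ and $y-\lfloor y\rfloor=1-\tau(y)$. In both cases
\[
\lfloor y\rfloor=y-\ReLU\Big(\tau(y)-\frac{1-s}2\Big)-\ReLU\Big(1-\tau(y)-\frac{1+s}2\Big).\qedhere
\]
\end{proof}

We will use the lemma to read digits. Let $Q=2^K\ge4$ and let $D_1,\dots,D_k$ be integers in $[0,Q/2]$. Then $\sum_{l\ge2}D_lQ^{1-l}\le Q/(2Q-2)\le2/3$, and therefore
\begin{equation}\label{eq:digit}
F_K\Big(Q\sum_{l=1}^kD_lQ^{-l}\Big)=D_1 .
\end{equation}

\begin{thm}\label{thm:main}
Let $\CalN$ be a network with $d$ inputs, $U$ neurons and condition number at most $\kappa$. Let $0<\eps\le1/2$, $m=d+U$ and $b=\log_2(m\kappa/\eps)$.
\begin{enumerate}
\item[(i)] For every Borel probability measure $\mu$ on $[0,1]^d$ there is a layered network $\CalM$ of size at most $Cmb$ with
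\[
\|\CalN-\CalM\|_{L_2(\mu)}\le\eps .
\]
It consists of at most $Cb$ layers of width at most $Cd$, followed by at most $CUb$ layers of width at most $C$.
\item[(ii)] There is a layered network $\CalM$ of size at most $Cdmb$ with $|\CalN-\CalM|\le\eps$ on $[0,1]^d$.
\end{enumerate}
In both cases the weights of $\CalM$ are bounded by $4$.
\end{thm}

\begin{rem}
\begin{enumerate}
\item Once $d,U,\kappa,\eps$ and $\mu$ are fixed, $\CalM$ depends on $\CalN$ only through $m+1$ numbers $u_0,\dots,u_m\in[-1,1]$.
\item The theorem applies to individual functions. Suppose that $f$ is approximated with error $W^{-r}$ by networks from $\Upsilon^{W,L}$, where $L\ge2$ is fixed and the weights grow at most polynomially in $W$. In terms of the number $P$ of parameters of this architecture, the rate is $P^{-r/2}$. By the theorem, deep networks of size $P$ approximate the same $f$ at the rate $(P/\log P)^{-r}$.
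\item We do not know whether the additional factor $d$ in (ii) is necessary. For general networks in $\Upsilon^{W,L}$, the number $b$ can be of the order $L\log W$, and then the theorem gives no saving once $L\ge W$.
\end{enumerate}
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $p$ and $K$ be the smallest integers with
\begin{equation}\label{eq:pK}
2^p\ge2(m+2)\kappa^2/\eps\qquad\text{and}\qquad Q:=2^K\ge16(m+1)4^p\kappa^2 .
\end{equation}
Then $p<K\le Cb$.

\emph{Step 1.} We replace $\CalN$ by a computation with integers. Fix $x\in[0,1]^d$. Let $A_{j,i}$ be an integer nearest to $2^pa_{j,i}$, let $Z_0=2^p$, and let $Z_1,\dots,Z_d$ be any integers with
\begin{equation}\label{eq:input}
|Z_i-2^px_i|\le1,\qquad i=1,\dots,d .
\end{equation}
We define recursively
\[
S_j=\sum_{i<j}A_{j,i}Z_i\quad(d<j\le m+1),\qquad Z_j=\lfloor2^{-p}\ReLU(S_j)\rfloor\quad(d<j\le m).
\]
Put $\tilde z_j=2^{-p}Z_j$ for $j\le m$ and $\tilde z_{m+1}=4^{-p}S_{m+1}$. We claim that
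\begin{equation}\label{eq:round}
|\tilde z_j-z_j|\le\eps/2,\qquad j=0,\dots,m+1 .
\end{equation}
For $j\le d$ this follows from \eqref{eq:input}. Let $j>d$ and let the claim hold below $j$. Then $|\tilde z_i|\le2\kappa$ for $i<j$. For all $d<l\le j$ we obtain
\[
\Big|4^{-p}S_l-\sum_{i<l}a_{l,i}\tilde z_i\Big|\le(m+1)\kappa2^{-p},
\]
and rounding down costs at most another $2^{-p}$. Thus $\tilde z_1,\dots,\tilde z_j$ arise from \eqref{eq:NN} by adding errors of modulus at most $(m+2)\kappa2^{-p}$. Definition \ref{dfn:kappa} and \eqref{eq:pK} give \eqref{eq:round} for $j$.

Consequently $|Z_i|\le2^{p+1}\kappa$, and also $|A_{l,i}|\le2^{p+1}\kappa\le Q/4$. By \eqref{eq:pK},
\begin{equation}\label{eq:partial}
\sum_{i<l}|A_{l,i}Z_i|\le Q/4,\qquad d<l\le m+1 .
\end{equation}

\emph{Step 2.} We carry out this computation by a program. For $d\le j\le m$ let
\[
R_j=\sum_{l=j+1}^{m+1}\Big(\frac Q4+\sum_{i\le j}A_{l,i}Z_i\Big)Q^{j-l}.
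\]
By \eqref{eq:partial}, the brackets are integers in $[0,Q/2]$. The following numbers do not depend on $x$ and lie in $[-1,1]$:
\[
u_0=\sum_{l=d+1}^{m+1}\Big(\frac Q4+A_{l,0}Z_0\Big)Q^{d-l},\qquad
u_i=\sum_{l=\max(i,d)+1}^{m+1}A_{l,i}\,Q^{\max(i,d)-l}\quad(1\le i\le m).
\]
With this notation
\begin{equation}\label{eq:Rd}
R_d=u_0+\sum_{i=1}^du_iZ_i .
\end{equation}
For $d<j\le m$, the leading digit of $R_{j-1}$ is $Q/4+S_j$. We obtain
\begin{align*}
S_j&=F_K(QR_{j-1})-Q/4,\\
Z_j&=F_K\big(2^{-p}\ReLU(S_j)\big),\\
R_j&=QR_{j-1}-(Q/4+S_j)+u_jZ_j .
\end{align*}
The first line is \eqref{eq:digit}. The second holds by Lemma \ref{lem:floor}, because the argument is a multiple of $2^{-p}$ in $[0,Q)$. The third is a comparison of digits. Hence $O(K)$ instructions turn $R_{j-1}$ into $R_j$, and nothing else has to be remembered. At the end the program computes $\tilde z_{m+1}=4^{-p}(QR_m-Q/4)$ and clips it to $[-\kappa,\kappa]$, which preserves \eqref{eq:round}. In total it has $O(UK)$ instructions.

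\emph{Step 3.} It remains to produce $Z_1,\dots,Z_d$. For $r\in\{0,\dots,Q-1\}$ we compute
\begin{equation}\label{eq:shift}
Z_i=F_K(2^px_i+r/Q),\qquad i=1,\dots,d,
\end{equation}
by $d$ programs running in parallel. One affine map then forms \eqref{eq:Rd} and passes it to the program of Step 2. The resulting network $\CalM_r$ has the shape described in (i), size $O(dK+UK)$, and weights bounded by $4$.

We call $r$ \emph{bad for $x$} if the fractional part of $2^px_i+r/Q$ exceeds $1-1/Q$ for some $i$. For each $i$ this happens for at most one $r$, so at most $d$ values of $r$ are bad for $x$. If $r$ is not bad, then $Z_i=\lfloor2^px_i+r/Q\rfloor$ satisfies \eqref{eq:input}, and $|\CalM_r(x)-\CalN(x)|\le\eps/2$. In any case $|\CalM_r(x)-\CalN(x)|\le2\kappa$.

\emph{Step 4.} By averaging, some $r$ is bad only on a set of $\mu$-measure at most $d/Q$. For this $r$, \eqref{eq:pK} gives
\[
\|\CalM_r-\CalN\|_{L_2(\mu)}^2\le\eps^2/4+4\kappa^2d/Q\le\eps^2,
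\]
which is (i). For (ii) we take a median, as in \cite{LSYZ,Siegel}. At every point, at least $d+1$ of the values $\CalM_0(x),\dots,\CalM_{2d}(x)$ are within $\eps/2$ of $\CalN(x)$, and so is their median. These values can be sorted in $2d+1$ rounds of parallel comparisons, which adds $O(d^2)$ weights.
\end{proof}

\section{Lower bound}\label{sec:lower}

In this section the approximating network may have any depth, arbitrary real weights and connections that skip layers. We start with some standard bookkeeping, cf.\ \cite{GJ}.

Consider a network of size at most $N$. After deleting neurons without outgoing weights and adding idle ones, it has exactly $N$ neurons. The positions of its nonzero weights form its \emph{architecture}, and there are at most $(N+d+2)^{2N}$ architectures. Fix one of them and collect the weights in $\theta\in\R^N$. For a \emph{pattern} $\pi\in\{0,1\}^N$, replace the $\ReLU$ of the $i$-th neuron by multiplication with $\pi_i$. The inputs of the neurons and the output then become affine functions $\ell_{\pi,1},\dots,\ell_{\pi,N+1}$ of $x$. Their coefficients are polynomials in $\theta$ of degree at most $N$. The network agrees with $\ell_{\pi,N+1}$ on the \emph{cell}
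\[
\{x:\ \ell_{\pi,i}(x)>0\text{ if }\pi_i=1,\ \ \ell_{\pi,i}(x)\le0\text{ if }\pi_i=0\},
\]
and these convex cells partition $\R^d$.

We also need Warren's theorem \cite{Warren} in the following form, see \cite{GJ}. If $s$ real polynomials in $q$ variables have degree at most $D\ge1$, then their signs take at most
\begin{equation}\label{eq:Warren}
(24Ds)^q
\end{equation}
different values in $\{-1,0,1\}^s$.

\begin{lemma}\label{lem:count}
Let $N\ge\log_2(2d)$, $x^1,\dots,x^s\in\R^d$ and $y_1,\dots,y_s\in\R$. As $\CalM$ runs through the networks of size at most $N$, the vector $(\sign(\CalM(x^r)-y_r))_{r=1}^s$ takes at most $2^{CN^2}s^N$ values.
\end{lemma}

\begin{proof}
For a fixed architecture, the vector is determined by the signs of the $s2^N(N+1)$ polynomials $\ell_{\pi,i}(x^r)$, $i\le N$, and $\ell_{\pi,N+1}(x^r)-y_r$. We apply \eqref{eq:Warren} and sum over the architectures.
\end{proof}

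Lemma \ref{lem:count} will suffice for Sections \ref{sec:Sob} and \ref{sec:an}, but it is too weak to match Theorem \ref{thm:main}. The additional ingredient is that a polytope which is not too small can be thin in only a few directions, and that these directions are nearly spanned by a few facet normals. For a convex body $P\subset\R^n$ and $w\in\R^n$ we write $\omega(w)=\max_{y\in P}w\cdot y-\min_{y\in P}w\cdot y$.

\begin{lemma}\label{lem:thin}
Let $P=\{y\in\R^n:g_i\cdot y\le c_i\text{ for all }i\}\subset[0,1]^n$ be a polytope with $\vol P\ge2^{-V}$.
\begin{enumerate}
\item[(i)] For $w\in\R^n$ and $c_0\in\R$, the mean of $|w\cdot y+c_0|$ over $P$ is at least $\omega(w)/(8n)$.
\item[(ii)] For every $\lambda>1$ there is a subspace $E$, spanned by at most $V/\log_2\lambda$ of the vectors $g_i$, such that
\[
\dist(w,E)\le(n+1)\sqrt n\,\lambda\,\omega(w)\qquad\text{for all }w\in\R^n .
\]
\end{enumerate}
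\end{lemma}

\begin{proof}
(i) Let $w\ne0$. The body $P$ contains the two cones that join any section orthogonal to $w$ with a highest and a lowest point. Comparing volumes shows that, for $y$ uniform in $P$, the density of $w\cdot y$ is at most $n/\omega(w)$. Hence $|w\cdot y+c_0|\ge\omega(w)/(4n)$ on at least half of $P$.

(ii) We discard the inequalities with $g_i=0$ and scale the others so that $\omega(g_i)=1$. As long as possible, we select a vector $g_i$ whose distance from the span of those already selected exceeds $\sqrt n\lambda$. Let $k$ vectors be selected and let $E$ be their span. If $k\ge1$, their Gram determinant is at least $(n\lambda^2)^k$. By the Cauchy--Binet formula, the matrix with these rows has a $k\times k$ minor of modulus at least $\lambda^k$. Fix the $n-k$ coordinates that do not belong to this minor. The corresponding section of $P$ lies in a parallelepiped of volume at most $\lambda^{-k}$. Thus $2^{-V}\le\lambda^{-k}$, which is the bound on $k$.

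Let $y_0$ be the centroid of $P$. Its distance from any supporting hyperplane is at least $1/(n+1)$ of the width of $P$ in that direction \cite[Section 34]{BF}. Hence $c_i-g_i\cdot y_0\ge1/(n+1)$. By linear programming duality, $w=\sum_i\gamma_ig_i$ with $\gamma_i\ge0$ and $\sum_i\gamma_ic_i=\max_{y\in P}w\cdot y$. Therefore
\[
\frac1{n+1}\sum_i\gamma_i\le\sum_i\gamma_i(c_i-g_i\cdot y_0)=\max_{y\in P}w\cdot y-w\cdot y_0\le\omega(w).
\]
Since $\dist(g_i,E)\le\sqrt n\lambda$ for all $i$, the claim follows.
\end{proof}

\begin{thm}\label{thm:lower}
Let $1\le U<d$ and $0<\eps\le d^{-40}$. There is $f\in\Upsilon^{U,1}$ with $d$ inputs and weights bounded by $1$ such that every network $\CalM$ with $\|f-\CalM\|_{L_1([0,1]^d)}\le\eps$ has size at least
\[
c\,d\,\min\{U,\log_2(1/\eps)\}.
\]
\end{thm}

\begin{rem}
Every such $f$ has size $O(dU)$ itself. By \eqref{eq:kappa} and Theorem \ref{thm:main}, it is also approximated with size $O(d\log(1/\eps))$. So Theorem \ref{thm:lower} gives the exact order, in $L_1$ and in $L_2$. The final count of parameters in the proof is in the spirit of the classical argument that generic matrices have no small linear circuits, cf.\ \cite{Valiant}.
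\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We put $n=d-1$ and $b=\log_2(1/\eps)$, and we write $x=(y,t)\in[0,1]^n\times[0,1]$.

\emph{Step 1.} Let $\mathcal V$ be the set of all $v=(v_1,\dots,v_U)$ with $v_j\in\R^n$ whose entries are multiples of $4\sqrt\eps$ in $[0,1/(4d^2)]$. The number $M$ of admissible values of one entry satisfies $2^{b/4}\le M\le2^{b/2}$. With $v_0=0$ we define
\[
f_v(y,t)=\sum_{j=1}^U\ReLU\big(t-j/d+(v_j-v_{j-1})\cdot y\big).
\]
We have $|(v_j-v_{j-1})\cdot y|<1/(4d)$. For $t\in I_j=[(j+1/4)/d,(j+3/4)/d]$, exactly the first $j$ neurons are active. Then $f_v(y,t)-v_j\cdot y$ does not depend on $y$.

Suppose that every $f_v$ is within $\eps$ of a network of size at most $N$. We may assume that $1\le N\le d^2$.

\emph{Step 2.} Fix $v$, its network $\CalM$ with weights $\theta$, and $j\le U$. Since $I_j$ has length $1/(2d)$, there is $t_j\in I_j$ with
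\[
\int_{[0,1]^n}|f_v(y,t_j)-\CalM(y,t_j)|\,dy\le2d\eps .
\]
The cells of $\CalM$ cut the slice $[0,1]^n\times\{t_j\}$ into at most $2^N$ convex sets. Those of volume at least $2^{-N-1}$ cover at least half of the slice. On one of them, with pattern $\pi_j$ and closure $P$, the mean error is at most $4d\eps$.

Let $G_{\pi,i}(\theta)\in\R^n$ be the gradient of $\ell_{\pi,i}$ with respect to $y$. It does not depend on $t_j$. Up to signs, the normals in the description of $P$ are the coordinate vectors and the vectors $G_{\pi_j,i}(\theta)$, $i\le N$. Lemma \ref{lem:thin}(i) shows that $w=v_j-G_{\pi_j,N+1}(\theta)$ satisfies $\omega(w)\le32d^2\eps$. We apply Lemma \ref{lem:thin}(ii) with $\lambda=2^{b/4}$ and put $k=\lfloor8N/b\rfloor$. This gives normals $g_{j,1}(\theta),\dots,g_{j,k}(\theta)$ from the list above, possibly with repetitions, and real numbers $\xi_{j,r}$ such that
\begin{equation}\label{eq:span}
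\Big\|v_j-G_{\pi_j,N+1}(\theta)-\sum_{r=1}^k\xi_{j,r}\,g_{j,r}(\theta)\Big\|_2\le32d^{7/2}\eps^{3/4}\le\sqrt\eps .
\end{equation}
The last inequality uses $\eps\le d^{-40}$.

\emph{Step 3.} We count the $v$ for which \eqref{eq:span} can hold for all $j$. The architecture, the patterns $\pi_1,\dots,\pi_U$ and the positions of the $g_{j,r}$ in the list can be chosen in at most
\[
(N+d+2)^{2N}\,2^{UN}\,(N+d)^{Uk}
\]
ways. After this choice, \eqref{eq:span} says that every entry of $v$ is within $\sqrt\eps$ of a fixed polynomial of degree at most $N+1$ in the $q=N+Uk$ variables $(\theta,\xi)$. We compare each of these $nU$ polynomials with the $M$ numbers $(4l+2)\sqrt\eps$, $0\le l<M$. The results of the comparisons determine $v$. By \eqref{eq:Warren},
\[
M^{nU}=\#\mathcal V\le(N+d+2)^{2N}\,2^{UN}\,(N+d)^{Uk}\,\big(24(N+1)nUM\big)^{N+Uk}.
\]
Now we take logarithms and use $N\le d^2$, $\log_2d\le b$ and $kb\le8N$. This yields $nUb\le CN(U+b)$, and hence $N\ge c\,d\min\{U,b\}$.
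\end{proof}

\section{Sobolev and Barron classes}\label{sec:Sob}

By Theorem \ref{thm:main}, it is essentially enough to count neurons, while the linear maps between them are free. We first record two direct consequences. In both, the product of the dimension and the number of terms is replaced by their sum.

\begin{cor}\label{cor:Riesz}
Let $0<\eps\le1/2$ and let $\mu$ be a Borel probability measure on $[0,1]^d$.
\begin{enumerate}
\item[(i)] Let $R\ge2$ and let $f$ be a linear combination of $n$ functions $\CalC(\alpha\cdot x)$ or $\CalS(\alpha\cdot x)$, where $\alpha\in\Z^d\setminus\{0\}$, $\|\alpha\|_1\le R$, and the coefficients are bounded by $R$. Then $f$ is within $\eps$ in $L_2(\mu)$ of a network of size $C(d+n\log R)\log(dnR/\eps)$.
\item[(ii)] Let $f$ lie in the Barron class, by which we mean the closed convex hull in $L_2(\mu)$ of the functions $\pm\ReLU(w\cdot x+w_0)$ with $\|w\|_1+|w_0|\le1$. Then $f$ is within $\eps$ of a network of size $C(d+\eps^{-2})\log(d/\eps)$.
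\end{enumerate}
\end{cor}

\begin{proof}
In (i), each term is a network of width $2$ and depth at most $\lceil\log_2R\rceil+3$ with weights bounded by $8$, see \cite[Section 4]{SV}. Their combination has $O(n\log R)$ neurons, and $\log\kappa=O(\log(dnR))$ by \eqref{eq:kappa}. In (ii), Maurey's lemma \cite[Lemma 1]{Barron} gives a convex combination of $O(\eps^{-2})$ of the generating functions within $\eps/2$ of $f$, and its condition number is at most $4$. In both cases we apply Theorem \ref{thm:main}(i).
\end{proof}

For Sobolev classes the number of neurons can be reduced as well. Let $\rho:\Z^d\to[1,\infty)$ tend to infinity and be of the form
\begin{equation}\label{eq:weight}
\rho(k)=\Psi\Big(\sum_{j=1}^d\varphi_j(|k_j|)\Big)\qquad\text{with non-decreasing functions }\Psi,\varphi_1,\dots,\varphi_d .
\end{equation}
We write $e_k(x)=e^{2\pi ik\cdot x}$ and consider the unit ball
\[
\mathcal F_\rho=\Big\{f=\sum_{k\in\Z^d}\hat f(k)e_k\ \text{real-valued}:\ \sum_k\rho(k)^2|\hat f(k)|^2\le1\Big\}.
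\]
The weight $\max(1,\|k\|_2)^s$ gives the spaces $W^s([0,1]^d)$ of \cite{SUV}, now for all $s>0$. The weight $\prod_j(1+|k_j|)^s$ gives dominating mixed smoothness. Anisotropic and weighted variants are covered too.

Let $\sigma_1\ge\sigma_2\ge\dots$ be the non-increasing rearrangement of the numbers $1/\rho(k)$. It is well known that $\sigma_{n+1}$ is the worst-case error of the best $n$-dimensional linear space. We compare it with
\[
E_N=\sup_{f\in\mathcal F_\rho}\ \inf\big\{\|f-\CalM\|_{L_2([0,1]^d)}:\ \CalM\text{ has size at most }N\big\}.
\]
The next lemma is a multivariate form of the baby-step giant-step splitting of Paterson and Stockmeyer \cite{PS}.

\begin{lemma}\label{lem:sumset}
Let $\Lambda=\{k\in\Z^d:\sum_j\varphi_j(|k_j|)\le T\}$ have at most $n$ elements. There are $\Lambda_1,\Lambda_2\subset\Z^d\cap[-2n,2n]^d$ with
\[
\Lambda\subset\Lambda_1+\Lambda_2\qquad\text{and}\qquad\#\Lambda_1+\#\Lambda_2\le5d\sqrt n\,\log_2(2n).
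\]
\end{lemma}

\begin{proof}
The entries of every $k\in\Lambda$ have modulus at most $n$. If $\#\Lambda\le\sqrt n$, we take $\Lambda_1=\Lambda$ and $\Lambda_2=\{0\}$. So let $\#\Lambda>\sqrt n$. For $u\in\Z^j$ let $\Lambda(u)=\{v\in\Z^{d-j}:(u,v)\in\Lambda\}$ and $\nu(u)=\#\Lambda(u)$. For fixed $j$, the sets $\Lambda(u)$ are totally ordered by inclusion. Moreover, $\Lambda(u,t)\subset\Lambda(u,t')$ if $|t'|\le|t|$, so that
\begin{equation}\label{eq:mono}
(2|t|+1)\,\nu(u,t)\le\nu(u).
\end{equation}

Given $k\in\Lambda$, let $j$ be the first index with $\nu(k_1,\dots,k_j)\le\sqrt n$, and let $u=(k_1,\dots,k_{j-1})$. Then $\nu(u)>\sqrt n$. Let $g$ be the power of two with $\sqrt n/2<g\,\nu(u,k_j)\le\sqrt n$, and write $k_j=qg+r$ with $0\le r<g$. We put
\[
(u,qg,0,\dots,0)\ \text{ into }\Lambda_1\qquad\text{and}\qquad(0,\dots,0,r,k_{j+1},\dots,k_d)\ \text{ into }\Lambda_2 .
\]
There are at most $d\log_2(2n)$ pairs $(j,g)$. Fix one of them. All tails $(k_{j+1},\dots,k_d)$ that occur lie in the largest of the sets $\Lambda(u')$, $u'\in\Z^j$, with at most $\sqrt n/g$ elements. So this pair contributes at most $\sqrt n$ vectors to $\Lambda_2$. By \eqref{eq:mono} we have $|k_j|/g\le\nu(u)/\sqrt n$. For a given $u$, the integer $q$ therefore takes at most $2\nu(u)/\sqrt n+2\le4\nu(u)/\sqrt n$ values. Since $\sum_u\nu(u)\le n$, the pair contributes at most $4\sqrt n$ vectors to $\Lambda_1$.
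\end{proof}

\begin{thm}\label{thm:Sob}
Let $d,n\in\N$ and $0<\eps,\eta\le1/2$, and let $\rho$ be as in \eqref{eq:weight}.
\begin{enumerate}
\item[(i)] If $N\ge Cd\sqrt n\,\log_2^5(dn/\eps)$, then $E_N\le\sigma_{n+1}+\eps$.
\item[(ii)] If $\log_2(2d)\le N\le c\,\eta^2\sqrt n$, then $E_N\ge(1-\eta)\sigma_n$.
\end{enumerate}
The constants do not depend on $d$ or $\rho$.
\end{thm}

\begin{rem}
For a fixed $d$ and classical Sobolev spaces, \cite{Siegel} gives the rate without logarithms. The point of Theorem \ref{thm:Sob} is that it holds uniformly in $d$ and in the smoothness. For example, fix $s>0$, an integer $J\ge1$ and an accuracy strictly between $(J+1)^{-s/2}$ and $J^{-s/2}$, and let $d\to\infty$. For the unit ball of $W^s([0,1]^d)$, a linear space needs dimension of the order $d^J$, and a truncated expansion in the Riesz basis needs at least as many terms. The necessary size of a network lies between constant multiples of $d^{J/2}$ and $d^{J/2+1}\log^5d$.
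\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:Sob}]
\emph{Step 1.} We prove (i). The set $\Lambda=\{k:1/\rho(k)>\sigma_{n+1}\}$ has at most $n$ elements, and it is empty or of the form considered in Lemma \ref{lem:sumset}. For $f\in\mathcal F_\rho$, the partial sum $f_\Lambda=\sum_{k\in\Lambda}\hat f(k)e_k$ is real and satisfies $\|f-f_\Lambda\|_2\le\sigma_{n+1}$. We choose one representation $k=\alpha+\beta$ for each $k\in\Lambda$ and obtain
\begin{equation}\label{eq:bilinear}
f_\Lambda=\operatorname{Re}\sum_{\alpha\in\Lambda_1}e_\alpha\cdot\Big(\sum_{\beta\in\Lambda_2}c_{\alpha,\beta}\,e_\beta\Big),\qquad\sum_{\alpha,\beta}|c_{\alpha,\beta}|\le\sqrt n .
\end{equation}

We use the following facts from \cite[Proposition III.3 and Theorem III.8]{EPGB}. Let $R\ge2$ and $0<\delta<1/2$. The function $\cos(2\pi t)$ on $[-R,R]$ and the product on $[-R,R]^2$ can be approximated uniformly within $\delta$ by layered networks of bounded width with weights bounded by $1$ and of depth $O(\log^2(1/\delta)+\log R)$.

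Take $\delta=\eps/(Cdn^2)$ and $\ell=\log_2(dn/\eps)$. We approximate the real and imaginary parts of all $e_\alpha$ and $e_\beta$, form the inner sums in \eqref{eq:bilinear} by one affine map, and approximate the remaining $2\#\Lambda_1$ real products. The resulting network is within $\eps/2$ of $f_\Lambda$. It has $O((\#\Lambda_1+\#\Lambda_2)\ell^2)=O(d\sqrt n\,\ell^3)$ neurons and depth $O(\ell^2)$. The numbers $\gamma_l$ in \eqref{eq:kappa} are bounded by a constant, except in a bounded number of layers, where they are polynomial in $dn$. Hence $\log\kappa=O(\ell^2)$, and Theorem \ref{thm:main}(i) gives a network of size $O(d\sqrt n\,\ell^5)$.

\emph{Step 2.} We prove (ii). Choose $n$ functions $\psi_1,\dots,\psi_n$ from the real orthonormal trigonometric system whose frequencies satisfy $1/\rho(k)\ge\sigma_n$. Let $h=n^{-1/2}\sum_i\xi_i\psi_i$ with independent random signs $\xi_i$. Then $\|h\|_2=1$ and $\sigma_nh\in\mathcal F_\rho$.

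Let $[g]$ denote the function $g$ clipped to $[-T,T]$, where $T=8/\eta$. Since $|\psi_i|\le\sqrt2$, we have $\mathbb E\,h(x)^4\le12$, and thus $\mathbb E\|h-[h]\|_2\le4/T$. Let $\mathcal G$ consist of all $[\CalM]$, where $\CalM$ has size at most $N$. By Lemma \ref{lem:count}, its pseudo-dimension is at most $CN^2$. For $0<\delta<T$ it can therefore be covered by $(CT/\delta)^{CN^2}$ balls of radius $\delta$ in $L_2$, see \cite[Theorem 2.6.7]{VW}. By Bessel's inequality, the process $g\mapsto\sqrt n\langle h,g\rangle$ is subgaussian with respect to the $L_2$ distance. Dudley's entropy bound \cite[Corollary 2.2.8]{VW} gives
\[
\mathbb E\sup_{g\in\mathcal G}\langle h,g\rangle\le CTN/\sqrt n\le\eta/2
\]
if $c$ is small enough. Finally,
\[
\|h-\CalM\|_2\ge\|[h]-[\CalM]\|_2\ge\langle h,[h]-[\CalM]\rangle\ge1-\|h-[h]\|_2-\langle h,[\CalM]\rangle .
\]
Hence for some choice of signs $\|h-\CalM\|_2\ge1-\eta$ for all $\CalM$ of size at most $N$. Multiplying by $\sigma_n$ does not change the size of a network, and (ii) follows.
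\end{proof}

\section{Analytic functions}\label{sec:an}

For analytic functions, the number of relevant frequencies is itself a power of $\log(1/\eps)$. The logarithms in Theorem \ref{thm:Sob} then matter, and we have to use the digits more economically. Fix $d\ge1$ and $\varrho>0$. In this section, constants may depend on $d$ and $\varrho$. Let $\mathcal A$ be the set of all $f:[0,1]^d\to\R$ which have a holomorphic extension bounded by one to
\[
\Omega=\{z\in\mathbb C^d:\dist(z_j,[0,1])<\varrho\text{ for all }j\}.
\]
Let $N(n)$ be the smallest $N$ such that every $f\in\mathcal A$ is uniformly within $2^{-n}$ of a network of size at most $N$. The networks are those of Definition \ref{dfn:NN}. They need not be layered and their weights are not restricted.

Every addition, multiplication by a constant and application of $\ReLU$ has size $O(1)$. The same holds for the product of a bit $\xi\in\{0,1\}$ and a real number $y\in[-Y,Y]$, because $\xi y=\ReLU(y+2Y\xi-Y)-Y\xi$. The leading bit of an integer $0\le Z<2^{l+1}$ is $\ReLU(Z-2^l+1)-\ReLU(Z-2^l)$. So $p$ bits can be extracted with size $O(p)$, and the exact product of a number with $p$ binary digits and a bounded real number also has size $O(p)$.

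Horner's scheme would evaluate a polynomial of degree $n$ at a point with $n$ digits with size $O(n^2)$. The next lemma does better. It uses that the relevant degree drops as more digits are processed, as in the bit-burst method, see \cite{BZ}.

\begin{lemma}\label{lem:eval}
Let $2\le D\le p$ be integers and let $X=2^{-p}\Z\cap[0,1]$. There are an integer $J=O(p\log p)$ and functions $\lambda_0,\dots,\lambda_{D-1}:X\to2^{-J}\Z\cap[0,1]$ with
\[
|\lambda_k(x)-x^k|\le p\,2^{D-p},
\]
such that for arbitrary real $u_0,\dots,u_{D-1}$ a network of size $O(p\log^2p)$ computes $\sum_ku_k\lambda_k(x)$ exactly on $X$. The implied constants are absolute.
\end{lemma}

\begin{proof}
We extract the digits of $x=\sum_{l=0}^p\xi_l2^{-l}$. Let $D_0=D$ and $D_l=\min\{D,\lceil p/l\rceil\}$ for $1\le l\le p$. Then $D_p=1$ and $\sum_lD_l=O(p\log p)$. We start with the polynomial $\sum_ku_kt^k$. For $l=0,\dots,p$ we substitute $t+\xi_l2^{-l}$ for $t$ and then delete the terms of degree at least $D_l$. The output is the constant that remains.

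The substitution of $t+h$ maps the coefficients $(c_i)$ to the numbers $\frac1{j!}\sum_{i\ge j}i!\,c_i\,\frac{h^{i-j}}{(i-j)!}$. Up to diagonal scalings this is a convolution with a fixed vector \cite{ASU}. For a vector of length $D'\le p$, the fast Fourier transform computes it exactly with $O(D'\log p)$ real additions and multiplications by constants. We do this for $h=2^{-l}$ and use $\xi_l$ to choose between the new and the old coefficients. The total size is $O(p\log^2p)$.

The output is $\sum_ku_k\lambda_k(x)$ with
\[
\lambda_k(x)=\sum\ \prod_{l=0}^p\binom{i_{l-1}}{i_l}(\xi_l2^{-l})^{i_{l-1}-i_l},
\]
where $0^0=1$ and the sum runs over all chains $k=i_{-1}\ge i_0\ge\dots\ge i_p=0$ with $i_l<D_l$ for all $l$. All terms are nonnegative, and without the restrictions $i_l<D_l$ the sum is $x^k$. Write $x=s+t$ with $s=\sum_{l'\le l}\xi_{l'}2^{-l'}\le1$ and $t\le2^{-l}$. The chains with $i_l=i$ contribute $\binom kis^{k-i}t^i$. If $D_l\le i\le k$, then $li\ge p$. So the restriction at a given $l\ge1$ removes at most $2^{D-p}$, and the one at $l=0$ removes nothing. Finally, the denominator of each term divides $2$ to the power
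\[
\sum_{l=0}^pl(i_{l-1}-i_l)=\sum_{l=0}^{p-1}i_l\le\sum_{l=0}^{p-1}D_l=:J .\qedhere
\]
\end{proof}

\begin{thm}\label{thm:an}
For all sufficiently large $n$,
\[
c\,n^{(d+1)/2}\le N(n)\le C\,n^{(d+1)/2}\log^2n .
\]
\end{thm}

\begin{proof}
\emph{Step 1.} Let $f\in\mathcal A$. Its tensor product Chebyshev coefficients decay geometrically. Hence $f$ is within $2^{-n-1}$ of a polynomial $P$ of degree less than $D$ in each variable, where $D=q^2$ is a perfect square with $n\le D\le Cn$. The monomial coefficients of $P$ are bounded by $2^{Cn}$. Write $x=(x_1,x')$ and
\[
\Lambda_1=\{0,q,\dots,(q-1)q\}^{d-1},\qquad\Lambda_2=\{0,1,\dots,q-1\}^{d-1}.
\]
Both sets have $D^{(d-1)/2}$ elements, and
\[
P(x)=\sum_{k<D}\sum_{\alpha\in\Lambda_1}\sum_{\beta\in\Lambda_2}c_{k,\alpha,\beta}\,x_1^k\,(x')^\alpha(x')^\beta .
\]
Let $p=\Gamma n\ge D$, where the integer constant $\Gamma$ is fixed below. We round the coefficients to multiples of $2^{-p}$ and denote them by $\bar c_{k,\alpha,\beta}$.

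As in \eqref{eq:shift}, and with an integer $K>p$ chosen in Step 2, we replace $x$ by $\bar x=2^{-p}(Z_1,\dots,Z_d)$. We assume for now that the shift $r$ is not bad for $x$. Then $\bar x\in X^d$ and $\|x-\bar x\|_\infty\le2^{-p}$.

Next we compute approximations $X_\gamma\in X$ of the monomials $(\bar x')^\gamma$ for $\gamma\in\Lambda_1\cup\Lambda_2$. Each nonconstant monomial is an earlier one times some $\bar x_j$ or $\bar x_j^q$, and $q\le\#\Lambda_1$ if $d\ge2$. So $O(\#\Lambda_1)$ multiplications suffice. After each of them we round down to $X$ by Lemma \ref{lem:floor}. This has size $O(n\,\#\Lambda_1)$ and gives $|X_\gamma-(\bar x')^\gamma|\le dD2^{-p}$. With $\lambda_k$ from Lemma \ref{lem:eval}, put
\[
y_\beta=\sum_{k<D}\sum_{\alpha\in\Lambda_1}\bar c_{k,\alpha,\beta}\,\lambda_k(\bar x_1)\,X_\alpha .
\]
Adding up the errors gives
\[
\Big|P(x)-\sum_{\beta\in\Lambda_2}X_\beta\,y_\beta\Big|\le2^{Cn}\,p\,2^{-p},
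\]
where $C$ does not depend on $\Gamma$. We fix $\Gamma$ so that this is at most $2^{-n-1}$.

\emph{Step 2.} We compute all $y_\beta$ at once. With $J'=J+2p$, the numbers $2^{J'}y_\beta$ are integers. We can choose $K=O(n\log n)$ so that their moduli are at most $Q/4$, where $Q=2^K$. Enumerate $\Lambda_2$ as $\beta_1,\beta_2,\dots$ and define the constants
\[
u_{k,\alpha}=2^{J'}\sum_i\bar c_{k,\alpha,\beta_i}Q^{-i}.
\]
Then
\[
\sum_i\frac Q4\,Q^{-i}+\sum_{\alpha\in\Lambda_1}X_\alpha\sum_{k<D}u_{k,\alpha}\lambda_k(\bar x_1)=\sum_i\Big(\frac Q4+2^{J'}y_{\beta_i}\Big)Q^{-i}.
\]
By Lemma \ref{lem:eval}, the left-hand side is computed exactly with size $O(n\log^2n)$ for each $\alpha$. Using \eqref{eq:digit}, we read and remove the digits on the right-hand side one after the other, each with size $O(K)$. Every product $X_\beta y_\beta$ has size $O(n)$. The total size is
\[
O\big(D^{(d-1)/2}\,n\log^2n\big)=O\big(n^{(d+1)/2}\log^2n\big).
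\]
The median of the networks with shifts $r=0,\dots,2d$ is within $2^{-n}$ of $f$ on the whole cube. This proves the upper bound.

\emph{Step 3.} For the lower bound let $D=\lfloor\gamma n\rfloor$ with a small constant $\gamma>0$, and let $G=\{0,1/D,\dots,1\}^d$. The univariate Lagrange polynomials of this grid are bounded on the $\varrho$-neighbourhood of $[0,1]$ by
\[
\max_j\frac{(1+\varrho)^DD^D}{j!\,(D-j)!}\le\big(2e(1+\varrho)\big)^D .
\]
If $\gamma$ is small and $n$ is large, every function $G\to[0,2^{-n/2}]$ is therefore the restriction of a polynomial in $\mathcal A$. We use only values which are multiples of $2^{2-n}$. Their number $M$ satisfies $2^{n/2-2}\le M\le2^n$.

An approximation within $2^{-n}$ determines these values through its comparisons, at the points of $G$, with the $M$ numbers $(4l+2)2^{-n}$, $0\le l<M$. Lemma \ref{lem:count} with $N=\max\{N(n),2d\}$ and $s=M\,\#G$ gives
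\[
M^{\#G}\le2^{CN^2}(M\,\#G)^N .
\]
Hence $n^{d+1}\le C(N^2+Nn)$. Since $n\le n^{(d+1)/2}$, it follows that $N(n)\ge c\,n^{(d+1)/2}$ for large $n$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{ASU} A.~V. Aho, K. Steiglitz, and J.~D. Ullman, Evaluating polynomials at fixed sets of points, SIAM J. Comput. 4 (1975), 533--539.

\bibitem{Barron} A.~R. Barron, Universal approximation bounds for superpositions of a sigmoidal function, IEEE Trans. Inform. Theory 39 (1993), 930--945.

\bibitem{BMM} P.~L. Bartlett, V. Maiorov, and R. Meir, Almost linear VC-dimension bounds for piecewise polynomial networks, Neural Comput. 10 (1998), 2159--2173.

\bibitem{BF} T. Bonnesen and W. Fenchel, Theorie der konvexen K\"orper, Springer, Berlin, 1934.

\bibitem{BZ} R.~P. Brent and P. Zimmermann, Modern Computer Arithmetic, Cambridge University Press, 2010.

\bibitem{DDFHP} I. Daubechies, R. DeVore, S. Foucart, B. Hanin, and G. Petrova, Nonlinear approximation and (deep) ReLU networks, Constr. Approx. 55 (2022), 127--172.

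\bibitem{EW} W. E and Q. Wang, Exponential convergence of the deep neural network approximation for analytic functions, Sci. China Math. 61 (2018), 1733--1740.

\bibitem{EPGB} D. Elbr\"achter, D. Perekrestenko, P. Grohs, and H. B\"olcskei, Deep neural network approximation theory, IEEE Trans. Inform. Theory 67 (2021), 2581--2623.

\bibitem{GJ} P.~W. Goldberg and M.~R. Jerrum, Bounding the Vapnik--Chervonenkis dimension of concept classes parameterized by real numbers, Mach. Learn. 18 (1995), 131--148.

\bibitem{LSW} Y. Lai, D. Sun, and Y. Wang, Approximation of analytic functions by ReLU neural networks with adjustable depth and width, arXiv:2607.10589, 2026.

\bibitem{LSYZ} J. Lu, Z. Shen, H. Yang, and S. Zhang, Deep network approximation for smooth functions, SIAM J. Math. Anal. 53 (2021), 5465--5506.

\bibitem{Lu} Z. Lu, H. Pu, F. Wang, Z. Hu, and L. Wang, The expressive power of neural networks: a view from the width, Adv. Neural Inf. Process. Syst. 30, 2017.

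\bibitem{Nagler} T. Nagler, Optimal approximation of smooth functions by ReLU neural networks, arXiv:2610.22693, 2026.

\bibitem{OSZ} J.~A.~A. Opschoor, C. Schwab, and J. Zech, Exponential ReLU DNN expression of holomorphic maps in high dimension, Constr. Approx. 55 (2022), 537--582.

\bibitem{PS} M.~S. Paterson and L.~J. Stockmeyer, On the number of nonscalar multiplications necessary to evaluate polynomials, SIAM J. Comput. 2 (1973), 60--66.

\bibitem{SUV} C. Schneider, M. Ullrich, and J. Vyb\'iral, Nonlocal techniques for the analysis of deep ReLU neural network approximations, arXiv:2504.04847, 2025.

\bibitem{SV} C. Schneider and J. Vyb\'iral, A multivariate Riesz basis of ReLU neural networks, Appl. Comput. Harmon. Anal. 68 (2024), 101605.

\bibitem{Siegel} J.~W. Siegel, Optimal approximation rates for deep ReLU neural networks on Sobolev and Besov spaces, J. Mach. Learn. Res. 24 (2023), no.~357.

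\bibitem{Telg} M. Telgarsky, Benefits of depth in neural networks, Proc. Conference on Learning Theory, 2016.

\bibitem{VW} A.~W. van der Vaart and J.~A. Wellner, Weak Convergence and Empirical Processes, Springer, New York, 1996.

\bibitem{Valiant} L.~G. Valiant, Graph-theoretic arguments in low-level complexity, Lecture Notes in Comput. Sci. 53 (1977), 162--176.

\bibitem{VYS} G. Vardi, G. Yehudai, and O. Shamir, Width is less important than depth in ReLU neural networks, Proc. Conference on Learning Theory, 2022.

\bibitem{Warren} H.~E. Warren, Lower bounds for approximation by nonlinear manifolds, Trans. Amer. Math. Soc. 133 (1968), 167--178.

\bibitem{Yar17} D. Yarotsky, Error bounds for approximations with deep ReLU networks, Neural Netw. 94 (2017), 103--114.

\bibitem{Yar18} D. Yarotsky, Optimal approximation of continuous functions by very deep ReLU networks, Proc. Conference on Learning Theory, 2018.

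\bibitem{YZ} D. Yarotsky and A. Zhevnerchuk, The phase diagram of approximation rates for deep neural networks, Adv. Neural Inf. Process. Syst. 33, 2020.

\end{thebibliography}

\end{document}
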